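# Reconstructing matroid polytopes among 0/1-polytopes and among all polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pineda-Villavicencio and Schröter proved that a matroid polytope is determined by its graph among matroid polytopes, and gave a cubic reconstruction algorithm. We remove the assumption that the competing polytope is a matroid polytope. Among all 0/1-polytopes, the graph and dimension determine a matroid polytope up to affine isomorphism. Among all convex polytopes, the 3-skeleton and dimension determine its face lattice. For every hypersimplex we find the smallest skeleton that suffices. We also recognise basis graphs and reconstruct the matroid in linear time.

## 1. Known and new results

Let $M$ be a matroid on $E$. Its polytope $P(M)$ is the convex hull of the indicator vectors $e_B$ of its bases. The graph of $P(M)$ is the *basis graph* $G(M)$, in which $A$ and $B$ are adjacent when $|A\setminus B|=1$. A *Johnson graph* is the basis graph of a uniform matroid $U_{r,n}$, whose polytope is the hypersimplex $\Delta(r,n)$.

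The *$k$-skeleton* of a polytope consists of its faces of dimension at most $k$. Let $\kappa(P)$ be the least $k\ge0$ such that every polytope with the same dimension as $P$ and an isomorphic $k$-skeleton is combinatorially equivalent to $P$.

### Previous results

The basis graph determines a matroid up to isomorphism, loops, coloops and duality of components [HNT]; see also [Ma]. Pineda-Villavicencio and Schröter [PS] proved the following.

- Two *matroid* polytopes with isomorphic graphs are combinatorially equivalent.
- A basis graph with $n$ vertices can be recognised and labelled in time $O(n^3)$.
- The graph does not suffice among all polytopes: $\kappa(\Delta(2,5))>1$.

Their Questions 2 and 3 ask for $\kappa(\Delta(r,n))$ and for the maximum of $\kappa$ over matroid polytopes of a given dimension. To my knowledge, the best previous upper bound for $d$-dimensional matroid polytopes was $\kappa\le d-2$, which holds for all polytopes of dimension $d\ge3$ [Gr, Theorem 12.3.1].

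Two related results also restrict the competing objects. Matroid subdivisions of a fixed matroid polytope are determined by their 3-skeleta [OPS]. Hyperplane slices of cubes, which include hypersimplices, are determined by their graphs among such slices [BCGMP].

### New results

**Theorem 1.** Let $Q$ be a 0/1-polytope, and let $\ell$ be an isomorphism from its graph onto an induced subgraph of a Johnson graph. Then the sets $\ell(v)$ are the bases of a matroid $M$, and $e_{\ell(v)}\mapsto v$ extends to an affine surjection $\pi:P(M)\to Q$. If $\dim Q=\dim P(M)$, or if $M$ is 3-connected, then $\pi$ is an affine isomorphism.

Thus the graph and dimension determine a matroid polytope among all 0/1-polytopes. If $Q$ is itself a matroid polytope, applying Theorem 1 in both directions shows that the dimensions agree, and recovers the reconstruction theorem of [PS]. In general the dimension is needed: the Birkhoff polytope of $3\times3$ permutation matrices has dimension 4 and the graph $K_6$ of $\Delta(1,6)$.

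For arbitrary polytopes there is an exact local criterion. A *square* of $M$ is a quadrilateral 2-face of $P(M)$. An *octahedron* of $M$ is a set of six bases $J\cup T$, where $T$ runs over the 2-subsets of a 4-set disjoint from $J$. It is a 3-face of $P(M)$. An isomorphism from $G(M)$ to the graph of a polytope is *flat* if it sends each square into a plane and each octahedron into an affine 3-space.

**Theorem 2.** If there is a flat isomorphism from $G(M)$ to the graph of a polytope $Q$, then $\dim Q\le\dim P(M)$. An isomorphism of these graphs extends to an isomorphism of face lattices if and only if it is flat and $\dim Q=\dim P(M)$.

**Theorem 3.**

1. Every matroid satisfies $\kappa(P(M))\le3$.
2. If $M$ is binary, uniform, of rank 2 or of corank 2, then $\kappa(P(M))\le2$.
3. For $1\le r\le n-1$,
$$\kappa(\Delta(r,n))=\begin{cases}0&\text{if } r\in\{1,n-1\},\\ 1&\text{if }(r,n)=(2,4),\\ 2&\text{otherwise.}\end{cases}$$

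This answers Question 2 of [PS]. It also shows that the maximum in Question 3 is 2 or 3 in every dimension $d\ge4$. I do not decide between these two values for $d\ge5$.

A *generalized permutohedron* is a polytope whose edges are all parallel to vectors $e_i-e_j$. Matroid polytopes are examples, but no constant bound on $\kappa$ holds for this larger class.

**Theorem 4.**

1. The graph and dimension determine the face lattice of a matroid polytope among all generalized permutohedra.
2. For every $k\ge1$ there are two combinatorially different generalized permutohedra of dimension $2k+4$ with isomorphic $k$-skeleta.

Finally, we improve the cubic running time to an optimal one.

**Theorem 5.** Given a graph with $n$ vertices and $m$ edges, one can decide whether it is a basis graph, and if so label it by the bases of a matroid, in deterministic time $O(n+m)$ on a word RAM.

## 2. Preliminaries

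We identify faces with their vertex sets, and bases with their indicator vectors. We write $x(S)=\sum_{i\in S}x_i$. We use the following standard facts about polytopes [Gr, Zi].

- **(P1)** The edges at a vertex generate the tangent cone there. So a vertex that does not maximise an affine function has a neighbour with a larger value. The graph of a face is a connected induced subgraph.
- **(P2)** In a $d$-polytope with $d\ge2$, the 2-faces containing a given edge affinely span the polytope. They correspond to the vertices of a $(d-2)$-polytope, the *edge figure*, so there are at least $d-1$ of them.
- **(P3)** A 2-face of a 0/1-polytope is a triangle or a parallelogram.

For matroid theory see [Ox]. We need three facts.

- **(M1)** [GGMS] A nonempty family of $r$-sets is the family of bases of a matroid if and only if every edge $[e_A,e_B]$ of its convex hull has $|A\setminus B|=1$. In particular, faces of matroid polytopes are matroid polytopes.
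- **(M2)** [Ed] Every facet of $P(M)$ is defined by an inequality $x(S)\le \operatorname{rk}(S)$. The largest size of a common independent set of two matroids on $E$ is $\min_S(\operatorname{rk}_0(S)+\operatorname{rk}_1(E\setminus S))$.
- **(M3)** Let $A,B$ be $r$-sets with $|A\setminus B|=2$. The six $r$-sets between $A\cap B$ and $A\cup B$ form three *antipodal pairs*, all with the same midpoint. The bases among them form a face of $P(M)$. If $A$ and $B$ are bases, then by symmetric exchange a second antipodal pair consists of bases. The face is then a square, a pyramid over a square, or an octahedron. In the first two cases $A$ and $B$ are opposite vertices of the square.

The *fundamental graph* $H_B$ of a basis $B$ is the bipartite graph on $E$ with an edge $xy$ whenever $x\in B$, $y\notin B$ and $B-x+y$ is a basis. We always write the end in $B$ first.

**Lemma 6.** Let $xy$ and $x'y'$ be disjoint edges of $H_B$. If at least one of $xy'$ and $x'y$ is not an edge, then
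$$B,\quad B-x+y,\quad B-x-x'+y+y',\quad B-x'+y'$$
are bases and form a square of $M$, in this cyclic order.

*Proof.* Apply (M3) to $B-x+y$ and $B-x'+y'$. The antipodal pair $\{B-x+y',\,B-x'+y\}$ contains a non-basis. ∎

## 3. Proof of Theorem 1

We use induction on the number of vertices of $Q$. The case of one vertex is trivial. Discard the constant coordinates, so that $Q\subset\mathbb R^N$ and every coordinate takes both values on $Q$. Let $\mathcal B\subseteq\binom Er$ be the family of labels, and put $P=\operatorname{conv}\{e_B:B\in\mathcal B\}$.

**Step 1: the affine map.** Fix a coordinate $t$. For $i=0,1$ let $Q_i$ be the face of $Q$ on which this coordinate equals $i$. By induction, the labels of $Q_i$ are the bases of a rank-$r$ matroid $M_i$ on $E$.

These two matroids have no common basis. By (M2), some $S=S_t\subseteq E$ satisfies
$$\operatorname{rk}_0(S)+\operatorname{rk}_1(E\setminus S)\le r-1.$$
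Put $c_t=\operatorname{rk}_0(S)$. Then $|B\cap S|\le c_t$ for the bases of $M_0$, and $|B\cap S|\ge c_t+1$ for the bases of $M_1$.

By (P1), every vertex of $Q_0$ has a neighbour in $Q_1$, and conversely. Along an edge, $|B\cap S|$ changes by at most one. So both inequalities are always equalities:
$$v_t=|\ell(v)\cap S_t|-c_t\qquad\text{for every vertex } v \text{ of } Q. \tag{1}$$
Hence $\pi(x)=(x(S_t)-c_t)_{t=1}^N$ maps $P$ onto $Q$ and sends $e_{\ell(v)}$ to $v$. Moreover, $P(M_0)$ and $P(M_1)$ are faces of $P$.

**Step 2: $\mathcal B$ is the family of bases of a matroid.** If $\dim Q\le2$, then $\mathcal B$ is a clique or an induced 4-cycle of the Johnson graph. An induced 4-cycle consists of two antipodal pairs. In both cases (M1) applies.

Now let $\dim Q\ge3$. Call an edge $AB$ of $P$ *long* if $|A\setminus B|\ge2$, and suppose that $AB$ is long. By (M1), it lies in none of the faces $P(M_i)$ from Step 1. Therefore
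$$\pi(e_B)=\mathbf 1-\pi(e_A). \tag{2}$$

Consider a 2-face of $P$ containing $AB$. It is not a parallelogram. Indeed, the opposite edge would have the same difference vector, and a vector in $\{\pm1\}^N$ is a difference of two 0/1-vectors in only one way. So the face is a triangle $ABC$.

Equation (2) holds for every long edge, so each vertex lies on at most one long edge. Hence $AC$ and $BC$ are not long. It follows that $|A\setminus B|=2$ and that $C$ belongs to one of the other two antipodal pairs in (M3).

Since $AB$ is an edge, neither of those pairs is contained in $\mathcal B$. Thus at most two 2-faces contain $AB$, and $\dim P\le3$ by (P2). As $\dim Q\ge3$, the map $\pi$ is an affine isomorphism. But then $A$ and $B$ label adjacent vertices of $Q$, a contradiction.

So $P$ has no long edge, and $P=P(M)$ for a matroid $M$ by (M1).

**Step 3: injectivity.** If the dimensions agree, the affine surjection $\pi$ is an isomorphism.

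Suppose instead that $M$ is 3-connected. By (1), the maximum and minimum of $x(S_t)$ on $P(M)$ differ by one. That is,
$$\operatorname{rk}(S_t)+\operatorname{rk}(E\setminus S_t)-r=1.$$
So $S_t$ or its complement is a singleton, and every coordinate of $\pi$ has the form $x_e$ or $1-x_e$ on $P(M)$.

For distinct $e,f\in E$, connectivity gives two bases $I+e$ and $I+f$. They have different images, so at least one of $x_e,x_f$ is used by $\pi$. Thus at most one coordinate is unused, and it is determined by $x(E)=r$. ∎

## 4. Proof of Theorem 2

Signs take values in $\{-,0,+\}$. Call a real function $\varphi$ on the bases of $M$ *admissible* if it obeys two rules.

- **(S)** If $\varphi$ vanishes at two adjacent vertices of a square, it has the same sign at the other two.
- **(O)** If $\varphi$ vanishes on a triangle of an octahedron, it has the same sign at the other three vertices.

**Lemma 7.** Let $B\mapsto q_B$ be a flat isomorphism from $G(M)$ to the graph of $Q$. For every affine function $f$, the function $B\mapsto f(q_B)$ is admissible.

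*Proof.* The image of a square consists of four coplanar vertices of $Q$, and consecutive ones span edges of $Q$. So they form a convex quadrilateral with the same cyclic order. This gives (S).

The image of an octahedron has a convex hull of dimension at most three with six vertices. Its graph contains the twelve edges of the octahedral graph, so its dimension is three. A planar graph on six vertices has at most twelve edges. Hence the hull is a simplicial polytope with exactly the octahedral graph, and its facets are the eight triangles. This gives (O). ∎

The next lemma is the main step. Its proof uses the standard technique of pivoting along a shortest path in a fundamental graph; see [Tr].

**Lemma 8.** Let $F$ be a facet of $P(M)$, and let $\varphi$ be an admissible function vanishing on $F$.

1. The function $\varphi$ has the same sign at all bases outside $F$ that have a neighbour in $F$.
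2. If this sign is zero, then $\varphi$ vanishes identically.

*Proof.* We may assume $\dim P(M)\ge2$. By (M2), for some $S\subseteq E$ the facet $F$ consists of the bases that maximise $|B\cap S|$.

Let $B\in F$. By maximality,
$$H_B\text{ has no edge }uv\text{ with }u\notin S,\ v\in S. \tag{3}$$
Call an edge $xy$ *crossing* if $x\in S$ and $y\notin S$. The crossing edges correspond to the neighbours of $B$ outside $F$, and there is at least one. For a crossing edge put
$$\sigma(B,xy)=\operatorname{sgn}\varphi(B-x+y).$$

Let $H_B^0$ be $H_B$ with the crossing edges removed. For any graph on $E$ with $c$ components, the vectors $e_y-e_x$ of its edges span a space of dimension $|E|-c$. By (P1), this dimension is $\dim P(M)$ for $H_B$ and $\dim F$ for $H_B^0$. So $H_B^0$ has exactly one more component than $H_B$. Consequently all crossing edges join the same two components of $H_B^0$, one inside $S$ and one outside $S$.

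**Claim A.** If $xy$ and $zy$ are distinct crossing edges, and $x,z$ have a common neighbour $w$ in $H_B^0$, then $\sigma(B,xy)=\sigma(B,zy)$.

The bases $B$, $B-x+w$ and $B-z+w$ lie in $F$. If $B-x-z+w+y$ is a basis, these three form a triangle of an octahedron containing $B-x+y$ and $B-z+y$, and (O) applies. Otherwise
$$B-x+w,\quad B-z+w,\quad B-z+y,\quad B-x+y$$
form a square by (M3), and (S) applies. This proves Claim A.

**Claim B.** For any two crossing edges, $\sigma(B,xy)=\sigma(B,x'y')$.

We use induction, simultaneously for all $M,S,\varphi,B$, on
$$\delta=\operatorname{dist}(x,x')+\operatorname{dist}(y,y').$$
Distances are taken in $H_B^0$, and we have just seen that they are finite. The case $\delta=0$ is trivial. Complementing all bases and replacing $S$ by $E\setminus S$ interchanges the two summands. So we may assume $x\ne x'$.

Let $x,w,z,\dots,x'$ be a shortest path in $H_B^0$, where possibly $z=x'$. All its vertices lie in $S$.

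*Case 1: $zy$ is an edge.* By Claim A we can replace $xy$ by $zy$, which decreases $\delta$.

*Case 2: $z=x'$ and $xy'$ is an edge.* By Claim A we can replace $x'y'$ by $xy'$, which decreases $\delta$.

*Case 3: neither of these holds.* Put $B'=B-x+w\in F$. Since $zy$ is not an edge, Lemma 6 applies to $xy$ and $zw$. It gives the square
$$B,\quad B-x+y,\quad B'-z+y,\quad B-z+w.$$
Its first and last vertices lie in $F$. So $zy$ is a crossing edge of $H_{B'}$, and (S) gives
$$\sigma(B,xy)=\sigma(B',zy).$$

Lemma 6 also applies to $x'y'$ and $xw$. Indeed, if $z\neq x'$, then $x'w$ is not an edge because the path is shortest. If $z=x'$, then $xy'$ is not an edge. So $x'y'$ is a crossing edge of $H_{B'}$, and (S) gives
$$\sigma(B,x'y')=\sigma(B',x'y').$$

It remains to check that the pair $zy,x'y'$ at $B'$ has smaller $\delta$. Let $uv$ be an edge of $H_B^0$, with $u\in B$.

- If $uv$ lies on the subpath from $z$ to $x'$, then $xv$ is not an edge, because the path is shortest.
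- If $uv$ lies on a shortest path from $y$ to $y'$, then $uw$ is not an edge, by (3).

In both cases Lemma 6, applied to $uv$ and $xw$, shows that $uv$ is an edge of $H_{B'}^0$. So $\delta$ drops by at least two. This proves Claim B.

Write $\sigma(B)$ for the common sign at $B$. Let $B,B'\in F$ be adjacent. By (P2), some 2-face containing $BB'$ is not contained in $F$, and it meets $F$ exactly in this edge. If it is a triangle, its third vertex shows that $\sigma(B)=\sigma(B')$. If it is a square, (S) shows the same. The graph of $F$ is connected, so part 1 follows.

For part 2, define the *level* of a basis as $\operatorname{rk}(S)-|B\cap S|$. By (P1), every basis of level $j>0$ has a neighbour of level $j-1$. So $\varphi$ vanishes on levels 0 and 1.

Let $B$ have level $j\ge2$, and suppose that $\varphi$ vanishes on all lower levels. Two downward steps lead to a basis $A$ of level $j-2$, with $|A\setminus B|=2$. All other bases between $A\cap B$ and $A\cup B$ have level $j-1$. By (M3), $B$ lies in a square or an octahedron on whose other vertices $\varphi$ vanishes. Rule (S) or (O) gives $\varphi(B)=0$. ∎

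*Proof of Theorem 2.* Let $d=\dim P(M)$, and let $B\mapsto q_B$ be flat. Choose a chain of faces
$$\{B_0\}=F_0\subset F_1\subset\dots\subset F_d=P(M),\qquad\dim F_i=i.$$
For $i\ge1$ choose a basis $B_i\in F_i\setminus F_{i-1}$ with a neighbour in $F_{i-1}$.

Each $F_i$ is a matroid polytope, and admissible functions restrict to admissible functions on it. By Lemmas 7 and 8 and induction on $i$, an affine function vanishing at $q_{B_0},\dots,q_{B_i}$ vanishes at $q_B$ for all $B\in F_i$. Taking $i=d$ shows that $q_{B_0},\dots,q_{B_d}$ affinely span $Q$. Hence $\dim Q\le d$.

Suppose that $\dim Q=d$. Given a facet $F$ of $P(M)$, choose the chain with $F_{d-1}=F$. The points $q_{B_i}$ are affinely independent, so some affine function $f$ satisfies
$$f(q_{B_0})=\dots=f(q_{B_{d-1}})=0,\qquad f(q_{B_d})>0.$$
Then $f$ vanishes on the image of $F$. By Lemma 8 it is positive at all other vertices adjacent to that image. Thus $q_{B_0}$ is a local minimum of $f$, and $f\ge0$ on $Q$ by (P1).

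The zero set of $f$ in $Q$ is therefore a facet $Q_F$. Its graph is connected, contains the image of $F$, and contains no other neighbour of that image. So its vertex set is exactly the image of $F$.

We finish by induction on $d$, the case $d\le1$ being trivial. The map from $F$ to $Q_F$ is a flat graph isomorphism, so it extends to their face lattices. Each ridge of $Q$ in $Q_F$ is therefore the image of a ridge $F\cap F'$ of $P(M)$. The other facet of $Q$ containing it is $Q_{F'}$.

The dual graph of $Q$ is connected, so every facet of $Q$ has the form $Q_F$. The vertex-facet incidences agree, and hence so do the face lattices.

Conversely, an isomorphism of face lattices preserves the dimension of every face, so it is flat and the dimensions of the polytopes agree. ∎

## 5. Proof of Theorem 3

**Part 1.** An isomorphism of 3-skeleta sends squares to 2-faces and octahedra to 3-faces. It is therefore flat, and Theorem 2 applies.

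**Part 2.** Let $Q$ have the dimension $d$ and the 2-skeleton of $P(M)$, and identify their vertices. By Theorem 2 it suffices to show that each octahedron of $M$ lies in a 3-face of $Q$.

*Binary matroids.* An octahedron gives a $U_{2,4}$ minor, so there are none.

*Uniform matroids.* The vertex figures of a hypersimplex are products of two simplices, so they are simple. The 2-skeleton determines the graphs of the vertex figures. Thus the vertex figures of $Q$ have the same graphs and dimension, and are also simple.

By the theorem of Blind and Mani [BM, Ka], every graph isomorphism between simple polytopes extends to their face lattices. So for each vertex $v$ of an octahedron $O$, the four triangles of $O$ at $v$ lie in a 3-face $C_v$ of $Q$. For adjacent $v,v'$, the faces $C_v$ and $C_{v'}$ share two triangles, so they coincide. This face contains $O$.

*Rank 2.* Delete the loops, and let $n$ elements remain. An octahedron consists of the pairs from four mutually nonparallel elements $a,b,c,f$. If one exists, then $M$ is connected and $d=n-1$. The 2-faces containing the edge $\{ab,ac\}$ are:

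- the triangle $\{ab,ac,bc\}$;
- the triangle $\{ab,ac,ag\}$, for each $g\notin\{a,b,c\}$ not parallel to $a$;
- the square $\{ab,ac,gc,gb\}$, for each $g\ne a$ parallel to $a$.

There are $n-2=d-1$ of these, so the edge figure in $Q$ is a simplex. Hence some 3-face $C$ of $Q$ contains $\{ab,ac,bc\}$ and $\{ab,ac,af\}$.

Consider the second 2-face of $C$ at the edge $\{ab,af\}$. Suppose that it is a triangle $\{ab,af,ag\}$ with $g\ne c$, or a square $\{ab,af,gf,gb\}$. Then $C$ contains three vertices of a third 2-face at the edge $\{ab,ac\}$, and so contains that whole face. This is impossible in a 3-polytope. The second face is therefore $\{ab,af,bf\}$, so $bf\in C$. By symmetry $cf\in C$, and $C$ contains the octahedron.

*Corank 2.* This follows from $P(M^*)=\mathbf 1-P(M)$.

**Part 3.** A simplex is determined by its dimension and number of vertices. The octahedron $\Delta(2,4)$ is determined among 3-polytopes by its graph. It is not determined by its number of vertices, since a triangular prism also has six.

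Let $2\le r\le n-2$ and $n\ge5$. Part 2 gives $\kappa\le2$. For the lower bound we extend the vertex-pushing example given for $\Delta(2,5)$ in [PS].

Fix an $r$-set $B$. The hyperplane $x(B)=r-1$ meets $\Delta(r,n)$ in
$$T=\Delta(r-1,r)\times\Delta(1,n-r),$$
whose vertices are the neighbours of $e_B$. No edge crosses this hyperplane strictly, and the edges of $T$ are edges of $\Delta(r,n)$. So
$$P'=\Delta(r,n)\cap\{x(B)\le r-1\}$$
is an $(n-1)$-polytope with facet $T$, and its graph is that of $\Delta(r,n)$ with $e_B$ deleted.

Let $Q$ be the convex hull of $P'$ and a point that lies beyond $T$ and beneath all other facets. Then $Q$ has the graph and dimension of $\Delta(r,n)$. Since $\dim T\ge3$, the square 2-faces of $T$ are proper faces of $T$, and they remain faces of $Q$. But all 2-faces of a hypersimplex are triangles. Hence $\kappa\ge2$. ∎

## 6. Proof of Theorem 4

**Part 1.** Every square of $M$ is an induced 4-cycle, and every octahedron is the union of two induced 4-cycles sharing two vertices. By Theorem 2 it suffices to show that every induced 4-cycle in the graph of a generalized permutohedron $Q$ lies in a plane.

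We first show that two edges at a vertex $p$, with vectors $\lambda(e_j-e_i)$ and $\lambda(e_k-e_i)$, lie in a common 2-face. Replacing $Q$ by $-Q$ if necessary, assume $\lambda>0$.

Draw an arc $a\to b$ for each edge leaving $p$ in direction $e_b-e_a$. These directions are the extreme rays of a pointed cone. So the digraph is acyclic, and no arc can be replaced by a longer directed path. In particular, the arcs $i\to j$ and $i\to k$ are the only directed paths between distinct members of $\{i,j,k\}$. Contracting these two arcs thus leaves an acyclic digraph.

Hence there is a vector $c$ with $c_i=c_j=c_k$ and with $c_a<c_b$ for every other arc $a\to b$. The face minimising $c$ contains $p$ and exactly the two given edges at $p$. It is the required 2-face.

Now suppose that an induced 4-cycle does not lie in a plane. Its four edge vectors sum to zero, and any three are independent. So their supports form a 4-cycle on the coordinate set, and each support is disjoint from exactly one other.

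We can therefore name the vertices $p_0,p_1,p_2,p_3$ cyclically so that the two edges at $p_1$ share a coordinate, and so do the two edges at $p_3$. The coordinate $i$ shared at $p_1$ does not occur in the other two edges. Hence $p_0$ and $p_2$ agree in coordinate $i$, and
$$p_0-p_1=\lambda(e_j-e_i),\qquad p_2-p_1=\lambda(e_k-e_i)$$
for some $\lambda,j,k$. So $p_0,p_1,p_2$ lie in a 2-face. Likewise $p_0,p_3,p_2$ lie in a 2-face. These faces are distinct and both contain $p_0$ and $p_2$. Their intersection is then an edge $p_0p_2$, although the cycle is induced. This is a contradiction.

**Part 2.** Let $\Pi(a)$ be the convex hull of the permutations of a strictly increasing vector $a\in\mathbb R^m$. Within its affine hull it has one facet inequality for each $\emptyset\ne S\subsetneq[m]$: the sum $x(S)$ is at most the sum of the $|S|$ largest entries of $a$.

Put $\Pi_m=\Pi(1,\dots,m)$, and let $z_s$ be the sum of the $s$ largest elements of $[m]$. For $m\ge3$ define $R_m\subset\mathbb R^m\times\mathbb R$ by
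$$x([m])+t=z_m,\qquad |t|\le\tfrac12,$$
$$x(S)+t\le z_{|S|},\qquad x(S)\le z_{|S|}\qquad(\emptyset\ne S\subsetneq[m]).$$
Its slice at height $t$ is $\Pi(1,\dots,m-1,m-t)$ for $t\ge0$, and $\Pi(1-t,2,\dots,m)$ for $t\le0$. So $R_m$ is the union of two combinatorial prisms over $\Pi_m$. Their lateral edges are parallel to vectors $e_i-e_{m+1}$, so $R_m$ is a generalized permutohedron.

Equality in $x(S)+t\le z_{|S|}$ forces $t\ge0$, and equality in $x(S)\le z_{|S|}$ forces $t\le0$. Thus the facets of $R_m$ are exactly the facets of the two prisms other than their common base. There are $2^{m+1}-2$ of them. It also follows that $R_m$ has the $(m-2)$-skeleton of the product complex $\Pi_m\times L$, where $L$ is a path with two edges.

Take $m=k+2$. The generalized permutohedra
$$R_m\times\Pi_{m+1}\qquad\text{and}\qquad\Pi_m\times R_{m+1}$$
both have dimension $2m$ and the $k$-skeleton of $\Pi_m\times\Pi_{m+1}\times L$. They have $2^{m+2}-4$ and $2^{m+2}+2^m-4$ facets respectively. ∎

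## 7. Proof of Theorem 5

Reject a disconnected graph. A single vertex is trivial, so let $G$ be connected with $n\ge2$. A labelling of its vertices is *valid* if it is an isomorphism onto the basis graph of a matroid. We construct a candidate labelling as in [PS], and then verify it by a new criterion.

### 7.1 The candidate

Choose a vertex $v_0$ of minimum degree. Using the linear-time algorithm of [Ro] on each component of its neighbourhood, find a bipartite graph $H$ without isolated vertices whose line graph is that neighbourhood. Reject if there is none. Number the vertices of $H$ as $[N]$. Then $N\le2\deg v_0$, so
$$nN\le4m. \tag{4}$$

Label $v_0$ by a colour class $B_0$ of $H$. Label the neighbour corresponding to an edge $xy$ by $B_0-x+y$. If $G$ is a basis graph, these labels extend to a valid labelling [PS, Sections 3 and 4]. Different choices of colour class correspond to dualising components.

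Run a breadth-first search from $v_0$. For a vertex $u$ of depth $j\ge2$, let $T$ be the set of common neighbours of $u$ and its grandparent. They all have depth $j-1$. Reject if $|T|>4$. Otherwise define $\ell(u)$ by
$$\ell(u)\,\triangle\, B_0=\bigcup_{w\in T}\bigl(\ell(w)\,\triangle\, B_0\bigr).$$
Every valid extension satisfies this formula, because the distance from $B$ to $B_0$ is $|B\setminus B_0|$ and $T$ contains an antipodal pair by (M3).

Process each level in groups with the same grandparent, marking the neighbours of that grandparent once. Store labels as bit strings. The total time is $O(m+nN)=O(m)$.

### 7.2 A criterion for validity

The first condition is the following.

- **(T1)** The labels are distinct, and adjacent vertices have labels of the form $B$ and $B-x+y$.

Assume (T1) and identify vertices with their labels. For $x\in B$ define
$$D(B,x)=\{x\}\cup\{y:B-x+y\text{ is a neighbour of }B\text{ in }G\}.$$
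Let $K(B,x)=\{y\in D(B,x):y\ge x\}$. Let $p(B,x)$ be the largest element of $D(B,x)$ below $x$, or $0$ if there is none. For $B\ne B'$ put $f(B,B')=\min(B\,\triangle\, B')$. The other conditions are these.

- **(T2)** If $f(B,B')=t$ for some vertex $B'$, then $f(B,B'')=t$ for some neighbour $B''$ of $B$.
- **(T3)** $D(B,x)=D(B-x+y,\,y)$ for every edge $\{B,B-x+y\}$.
- **(T4)** If $K(B,x)=K(B',x)$ and $p(B,x)>p(B',x)$, then $f(B,B')\le p(B,x)$.

We use Crapo's extension theorem [Cr; Ox, Section 7.2]. A family $\mathcal H$ of hyperplanes of a matroid $A$ is a *linear subclass* if, whenever two members meet in a flat of corank 2, every hyperplane containing that flat is a member. For each linear subclass there is a single-element extension of $A$, of the same rank, in which a hyperplane of $A$ spans the new element exactly when it belongs to $\mathcal H$.

**Lemma 9.** A labelling of a connected graph by subsets of $[N]$ is valid if and only if (T1)–(T4) hold.

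*Proof.* Suppose that the labelling is valid. Then (T1) and (T3) are clear. The bases agreeing with $B$ on $[t-1]$ give, by restriction, the bases of a minor $M_t$ on $\{t,\dots,N\}$. Basis exchange in $M_t$ gives (T2).

If (T4) fails, put $t=p(B,x)$. Then $B$ and $B'$ both give bases of $M_t$. The fundamental cocircuits of $x$ for these bases are $K(B,x)+t$ and $K(B,x)$. This is impossible, since no cocircuit properly contains another.

Conversely, assume (T1)–(T4). We prove the following by downward induction on $t$.

> For each class $\mathcal C$ of all vertices with a given intersection with $[t-1]$, the restrictions of the labels to $\{t,\dots,N\}$ are a valid labelling of $G[\mathcal C]$.

For $t=N+1$ the classes are single vertices, and $t=1$ is the lemma. Omit the common intersection with $[t-1]$ from the notation. We may assume that some but not all members of $\mathcal C$ contain $t$.

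By induction, the members avoiding $t$ are the bases of a matroid $A$ on $\{t+1,\dots,N\}$, say of rank $k+1$. The other members are the sets $I+t$, where $I$ runs over the bases of a matroid $A'$ of rank $k$. By (T2), every basis of $A$ contains a basis of $A'$.

*All exchanges in $\mathcal C$ are edges.* Let $I$ be a basis of $A'$. By (T2), $I+t$ has a neighbour $I+x$ that is a basis of $A$. By (T3), $D(I+t,t)=D(I+x,x)$. By induction, the elements of this set above $t$ form
$$K_I=\{y:I+y\text{ is a basis of }A\}.$$
So all exchanges between the two parts of $\mathcal C$ are edges. Note that $K_I$ is the complement of the hyperplane $\operatorname{cl}_A(I)$.

*Being a basis of $A'$ depends only on the hyperplane.* Let $I'\ne I$ be another basis of the flat $\operatorname{cl}_A(I)$. Put $x=\min K_I$, $B=I+x$ and $B'=I'+x$. Then
$$K(B,x)=K(B',x)=K_I,\qquad p(B,x)=t\ge p(B',x),\qquad f(B,B')>t.$$
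By (T4), $p(B',x)=t$, so $I'$ is a basis of $A'$. Hence there is a family $\mathcal H$ of hyperplanes of $A$ such that the bases of $A'$ are exactly the independent $k$-sets of $A$ whose closure is not in $\mathcal H$.

*The family $\mathcal H$ is a linear subclass.* Suppose that distinct $H_1,H_2\in\mathcal H$ and a hyperplane $H_3\notin\mathcal H$ contain a flat $Z$ of rank $k-1$. Choose a basis $J$ of $Z$ and elements $h_i\in H_i\setminus Z$.

Since $J+h_3$ is a basis of $A'$, the set $J$ is independent in $A'$. The basis $J+h_1+h_2$ of $A$ contains a basis of $A'$. Augmenting $J$ from that basis shows that $J+h_1$ or $J+h_2$ is a basis of $A'$. This contradicts $H_1,H_2\in\mathcal H$.

The extension of $A$ by $t$ given by Crapo's theorem has exactly the members of $\mathcal C$ as its bases. ∎

### 7.3 Checking the criterion

By (4), the labels have total length $O(m)$. After linear-time preprocessing of their concatenation, the longest common prefix of any two suffixes can be found in constant time [Gu, Chapter 9]. One such query computes $f(B,B')$. At most three queries test whether an edge is an exchange and find the exchanged elements.

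Build the binary trie of the labels. It tests distinctness, which completes (T1), and it sorts the labels lexicographically. The values $t$ occurring in (T2) for a given $B$ correspond to the branching nodes on its path in the trie. So (T2) takes time $O(N+\deg B)$ for each $B$.

The sets $D(B,x)$ and $K(B,x)$ have total size $O(nN+m)$. Radix sorting assigns integer names to them in linear time, with equal names exactly for equal sets. Then (T3) takes constant time per edge.

For (T4), group the pairs $(B,x)$ by the name of $K(B,x)$, which determines $x$. Order each group lexicographically by $B$. For fixed $B$, the value $f(B,B')$ cannot increase as $B'$ moves away from $B$ in either direction. So it suffices to test, on each side of $(B,x)$, the nearest pair with a smaller value of $p$. One stack scan in each direction finds all these pairs.

The total time is $O(m+nN)=O(m)$. By Section 7.1 and Lemma 9, the algorithm accepts exactly the basis graphs and returns a valid labelling. ∎
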